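# Tame discrete sets in Stein manifolds with the density or volume density property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkelmann proved that the natural notions of tameness for discrete sets agree on character-free linear algebraic groups, and Dvorsky recently treated affine homogeneous spaces of semisimple groups. We prove this for every Stein manifold of dimension at least two with the density property or the volume density property. On such a manifold tame sets exist, injections between them extend to automorphisms, and their complements are Oka. This includes every connected linear algebraic group of dimension at least two, and we prove Winkelmann's conjecture that its infinite discrete subgroups are tame. Finally, the critical growth exponent for tameness in $\mathbb C^n$ is exactly $2n$.

## 1. Introduction

"Discrete" means closed and discrete. Let $X$ be a complex manifold with a continuous exhaustion $\rho:X\to[0,\infty)$. For a discrete set $D$ put
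$$X_r=\{\rho\le r\},\qquad n(r,D)=\#(D\cap X_r),\qquad N(r,D)=\int_1^r n(t,D)\,\frac{dt}t .$$
Let $\Gamma\subset\operatorname{Aut}(X)$ be a subgroup and let $D$ be infinite. The set $D$ is *weakly $\Gamma$-tame* if for every $\zeta:D\to\mathbb R_+$ some $\varphi\in\Gamma$ satisfies $\rho\circ\varphi\ge\zeta$ on $D$. It is *strongly $\Gamma$-tame* if every injection $D\to D$ extends to an element of $\Gamma$. We omit $\Gamma$ when $\Gamma=\operatorname{Aut}(X)$. These notions are due to Winkelmann [W2] and Andrist–Ugolini [AU1], respectively. On $\mathbb C^n$ both agree with that of Rosay and Rudin [RR].

### Previous results

- Winkelmann [W3, Theorem 2.1] proved that weak tameness, strong tameness and seven further conditions are equivalent on linear algebraic groups of dimension at least two without nontrivial characters.
- Dvorsky [D] treated $G/H$ with $G$ semisimple and $H$ connected reductive, and some disconnected $H$. There weak and strong tameness agree, injections between tame sets extend, sufficiently sparse sets are tame, and complements of tame sets are Oka. Nontrivial finite stabilizers were left open. Winkelmann had earlier treated Danielewski surfaces (see [D, §1.1]).
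- On a general Stein manifold with the density property, any two *strongly* tame sets are equivalent [AU1, Proposition 2.4]. Their existence was known only for particular classes, such as affine homogeneous spaces [AU2]; see the discussion in [A].
- Winkelmann [W3] conjectured that discrete subgroups of linear algebraic groups are tame. This was known for $\mathbb C^n$ [B], and for non-cocompact lattices in semisimple groups and certain other subgroups [W2, W3].
- A discrete set $D\subset\mathbb C^n\setminus\{0\}$ is tame if $\sum_{x\in D}|x|^{-(2n-2)}<\infty$ [W1].

### New results

From now on $X$ is a connected Stein manifold of dimension $n\ge2$, and we are in one of two cases.

- **(DP)** Every holomorphic vector field is called *admissible*.
- **(VDP)** $X$ carries a holomorphic volume form $\omega$, and the *admissible* fields are the holomorphic fields of $\omega$-divergence zero.

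We assume that the Lie algebra generated by the $\mathbb C$-complete admissible fields is dense in the space of admissible fields. This is Varolin's density property, respectively volume density property [V].

Let $\Gamma_0$ be the group generated by the flows of complete admissible fields. Let $\Gamma$ be any closed subgroup of $\operatorname{Aut}(X)$ containing $\Gamma_0$. Examples are $\operatorname{Aut}(X)$ and, in case (VDP), the group $\operatorname{Aut}_\omega(X)$ of automorphisms preserving $\omega$.

An *$\mathcal O$-convex set* is a compact, possibly empty, $\mathcal O(X)$-convex subset of $X$. Fix a complete Riemannian distance $d$, and write $\|g-h\|_L=\sup_{x\in L}d(g(x),h(x))$.

**Definition.** A discrete set $D$ is *escaping* (for $\Gamma$) if for every $\mathcal O$-convex $L$, every compact $K$ and every $\varepsilon>0$ there is $g\in\Gamma$ with
$$\|g-\mathrm{id}\|_L<\varepsilon,\qquad g(K)\cap(D\setminus L)=\emptyset. \tag{1}$$

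**Theorem A.** There are numbers $1<R_1<R_2<\dots\to\infty$, independent of $\Gamma$, such that the following are equivalent for every infinite discrete $D\subset X$.

- (a) $D$ is weakly $\Gamma$-tame.
- (b) $D$ is strongly $\Gamma$-tame.
- (c) For some $\varphi\in\Gamma$, we have $n(R_k,\varphi(D))\le k$ for infinitely many $k$.
- (d) For every increasing sequence $r_k\to\infty$, some $\varphi\in\Gamma$ satisfies $n(r_k,\varphi(D))\le k$ for all $k$.
- (e) For every continuous increasing $h:[1,\infty)\to(0,\infty)$ with $h(r)/\log r\to\infty$, some $\varphi\in\Gamma$ satisfies $N(r,\varphi(D))<h(r)$ for all $r\ge1$.
- (f) For every $A\subset X$ that is not relatively compact, some $\varphi\in\Gamma$ maps $D$ into $A$.
- (g) $D$ is escaping.

Call such sets *$\Gamma$-tame*. They exist, by (c). Moreover:

1. Every injection between two $\Gamma$-tame sets extends to an element of $\Gamma$.
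2. Adding or removing finitely many points preserves $\Gamma$-tameness.
3. Every infinite discrete set is the union of two $\Gamma$-tame sets.
4. If $D$ is $\Gamma$-tame or finite, then $X\setminus D$ is Oka.

The implication (a)⇒(b) answers [AU1, Question 7.7], which [W3] answered for character-free groups.

Kaliman and Kutzschebauch proved that every linear algebraic group has the volume density property for its left-invariant volume form [KK1]. They also proved that every connected affine homogeneous space of a linear algebraic group, other than $\mathbb C$ and the tori $(\mathbb C^*)^n$, has the density property [KK2]. So Theorem A covers *all* connected affine homogeneous spaces of dimension at least two. This includes tori, $GL_m(\mathbb C)$ for $m\ge2$, and the finite stabilizers left open in [D]. The remaining four conditions of Winkelmann's theorem extend as well.

**Corollary B.** Let $G$ be a connected linear algebraic group with $\dim G\ge2$. An infinite discrete set $D\subset G$ is tame if and only if the following holds after an automorphism of the manifold $G$.

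- (h) For some algebraic subgroup $H$ with $\dim H>0$ and $G/H$ affine, $D$ projects with finite fibres onto a discrete subset of $G/H$.

One may replace "with finite fibres" by "injectively". If $G$ is not a torus, one may replace (h) by either of the following.

- (i) $D$ lies in an algebraic subgroup $U\cong(\mathbb C,+)$.
- (j) For some algebraic subgroup $U\cong(\mathbb C,+)$ and some open embedding of $G/U$ in an affine variety $M$, the image of $D$ is discrete in $M$.

The next theorem proves Winkelmann's conjecture on subgroups, including the case of cocompact lattices.

**Theorem C.** Let $G$ be as in Corollary B and let $D\subset G$ be infinite. If $\sup_{y\in G}\#(D\cap yW)<\infty$ for some neighbourhood $W$ of the identity, then $D$ is tame. In particular, every infinite discrete subgroup of $G$ is tame.

**Theorem D.** Let $n\ge2$ and $\rho(z)=|z|$ on $\mathbb C^n$.

1. Every infinite discrete $D$ with $n(r,D)=O(r^{2n})$ is mapped onto $\mathbb N\times\{0\}^{n-1}$ by an automorphism with Jacobian $1$.
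2. For every $\varepsilon>0$ there is a discrete $D$ with $n(r,D)=O(r^{2n+\varepsilon})$ that meets the image of every injective holomorphic map $\mathbb C^n\to\mathbb C^n$. This set is not tame.

In particular, an infinite subset of $\mathbb C^n$ whose points have mutual distances at least $1$ is tame. This answers a question raised in [RR].

Winkelmann has conjectured that Stein manifolds with the density property are "Rosay–Rudin spaces"; see [D, §1.1]. Theorem A verifies all the axioms that concern discrete sets. The one remaining axiom asks for a nonzero complete field with a nonconstant holomorphic first integral. It holds on tori and on affine $X$ with a nontrivial algebraic $(\mathbb C,+)$-action, but we do not prove it in general. Our automorphisms are limits, so we also do not recover Dvorsky's bounds on the number of flows.

**Methods.** The proofs in [W3] and [D] use fibrations by group orbits. We replace these by a compactness argument (Proposition 5) and a back-and-forth construction (Proposition 7), which is a two-sided form of the push-out method [F, Chapter 4]. Theorems C and D(1) rest on approximation *in measure* by volume-preserving automorphisms. Section 2 is standard Andersén–Lempert theory [V, F], arranged for later use.

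## 2. Moving finitely many points

We use the following standard facts; see [F].

**(S1)** An $\mathcal O$-convex set $L$ has a basis of $\mathcal O$-convex neighbourhoods, and it stays $\mathcal O$-convex when finitely many points are added. Holomorphic sections of a vector bundle near $L$ can be approximated near $L$ by global sections (Oka–Weil). The complement $X\setminus L$ is connected, because it has no relatively compact component and $X$ has one end. It stays connected when a discrete set is removed.

**(S2)** Let $E_1,E_2$ be disjoint compact sets with $\mathcal O$-convex union, and let $L_i\subset E_i$ be compact. Suppose each $x\in E_i\setminus L_i$ satisfies $|f(x)|>1>\sup_{L_i}|f|$ for some $f$ holomorphic near $E_i$. Then $L_1\cup L_2$ is $\mathcal O$-convex. To see this, extend $f$ by zero near the other set and apply Oka–Weil.

**(S3)** If automorphisms $g_\nu$ tend to the identity uniformly near a compact set $L$, then so do their inverses, by Rouché's theorem. So does the composition of two such sequences.

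**(S4)** (Product formula, [F, §4.8].) Let $V_{s,z}=\sum_{k=1}^l\tau_k(s,z)V_k$, where the $V_k$ are complete and the $\tau_k$ are polynomials in the time $s$ and a parameter $z\in\mathbb C^m$. For $s=0,1/\nu,\dots,(\nu-1)/\nu$ in turn, apply the flows of $V_1,\dots,V_l$ for the times $\tau_k(s,z)/\nu$. Call the resulting automorphism $H_z^\nu$. Then $H^\nu_z(x)$ converges to the value at $s=1$ of the integral curve of $V_{s,z}$ starting at $x$. The convergence is uniform on compact sets of pairs $(z,x)$ for which this curve exists on $[0,1]$.

**Lemma 1.** Linear combinations of complete admissible fields are dense among admissible fields, and they take arbitrary values at distinct points $x_1,\dots,x_m$. There is a holomorphic family $c_y\in\Gamma_0$, defined for $y$ near $x=(x_1,\dots,x_m)$ in $X^m$, with $c_x=\mathrm{id}$ and $c_y(x_i)=y_i$.

*Proof.* Let $V,W$ be complete and admissible, and let $\phi_t$ be the flow of $V$. Then $\phi_t^*W$ is complete and admissible, and $[V,W]=\lim_{t\to0}(\phi_t^*W-W)/t$. So the closed linear span of these fields is a Lie algebra, and therefore contains every admissible field.

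Admissible fields take arbitrary values at the $x_i$, by Cartan's Theorem B. In case (VDP) one defines $V$ by $\iota_V\omega=d\beta$, where $\beta$ is a holomorphic $(n-2)$-form with prescribed $1$-jets. By density, finitely many complete admissible fields span $\bigoplus_iT_{x_i}X$. Composing their flows and applying the result to $x$ gives a map $\mathbb C^l\to X^m$ that is a submersion at $0$. A local section yields $c_y$. ∎

A *ball* is a closed Euclidean ball in a holomorphic chart. In case (VDP) we use only charts in which $\omega=dz_1\wedge\dots\wedge dz_n$; these exist around every point. A *rotation* in a ball $B$ is a bijection of $X$ that acts on $B$ by an element of $SU(n)$ about the centre and is the identity outside $B$. It is in general discontinuous along $\partial B$. We say that $B$ is *separated from* a compact set $L$ if $B\cap L=\emptyset$ and $L\cup B$ is $\mathcal O$-convex.

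**Lemma 2.** If $B$ is separated from $L$, then every rotation in $B$ is a uniform limit on $L\cup B$ of elements of $\Gamma_0$.

*Proof.* Write the rotation as $e^\xi$ with $\xi\in\mathfrak{su}(n)$. Let $W$ be the field equal to $0$ near $L$ and to $z\mapsto\xi z$ near $B$. Its real flow preserves $L\cup B$ and gives the rotation at time $1$.

The field $W$ is a uniform limit near $L\cup B$ of global admissible fields. In case (DP) this is Oka–Weil. In case (VDP) the form $\iota_W\omega$ is closed, since $\operatorname{tr}\xi=0$. So it equals $d\beta$ near $L\cup B$, with $\beta=0$ near $L$, and we apply Oka–Weil to $\beta$. Now use Lemma 1, continuous dependence of flows on the field, and (S4). ∎

**Lemma 3.** Let $L$ be $\mathcal O$-convex, $Z$ discrete, and $p,q\notin L\cup Z$. There are points $p=p_0,\dots,p_l=q$ and rotations $S_j$ in balls $B_j$ such that $p_{j-1}\in\operatorname{int}B_j$ and $S_j(p_{j-1})=p_j$. Each $B_j$ is separated from $L$ and disjoint from $Z$.

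*Proof.* Let $x\notin L\cup Z$. The set $L\cup\{x\}$ has an $\mathcal O$-convex neighbourhood $E_1\sqcup E_2$, where $L\subset E_1$ and $E_2$ is a compact neighbourhood of $x$ that lies in a chart and misses $Z$. By (S2), every ball of this chart contained in $E_2$ is separated from $L$.

Any two points sufficiently near $x$ lie in the interior of such a ball centred at their midpoint. A rotation takes one to the other, because $SU(n)$ is transitive on spheres for $n\ge2$. The lemma follows since $X\setminus(L\cup Z)$ is connected. ∎

**Lemma 4.** Let $L$ be $\mathcal O$-convex, and let $(x_i)$ and $(y_i)$ be $m$-tuples of distinct points. Suppose that for each $i$ either $x_i=y_i$ or $x_i,y_i\notin L$. Then there are $g_\nu\in\Gamma_0$ with $g_\nu(x_i)=y_i$ for all $i$ and $g_\nu\to\mathrm{id}$ uniformly near $L$.

*Proof.* We can move the points one at a time, first to new auxiliary positions outside $L$ and then to their targets. By (S3) we may therefore assume that $x_1\neq y_1$ and $x_i=y_i$ for $i\ge2$.

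Let $L'$ be an $\mathcal O$-convex neighbourhood of $L\cup\{x_2,\dots,x_m\}$ that omits $x_1$ and $y_1$. Apply Lemma 3 to $L',x_1,y_1$, and approximate each rotation by Lemma 2. The compositions $h_\nu\in\Gamma_0$ tend to the identity locally uniformly in $\operatorname{int}L'$, and $h_\nu(x_i)\to y_i$ for all $i$. Lemma 1 gives $c_\nu\to\mathrm{id}$ in $\Gamma_0$ with $c_\nu(y_i)=h_\nu(x_i)$. Take $g_\nu=c_\nu^{-1}h_\nu$. ∎

## 3. Escaping sets

Subsets of escaping sets are escaping. So are their images under $\varphi\in\Gamma$, as one sees by conjugating the maps in (1) by $\varphi$.

**Proposition 5.** There are numbers $1<R_1<R_2<\dots\to\infty$, independent of $\Gamma$, such that every discrete $D$ with $n(R_k,D)\le k$ for infinitely many $k$ is escaping.

*Proof.* Fix a countable base $\mathcal B$ of relatively compact open sets that is closed under finite unions. A *test* is a triple $\tau=(M,U,m)$, where $M$ is the $\mathcal O(X)$-hull of the closure of a member of $\mathcal B$, $M\subset U\in\mathcal B$, and $m\in\mathbb N$. Enumerate the tests as $\tau_1,\tau_2,\dots$.

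Fix a test $\tau$ and $k\in\mathbb N$. Let $X^*=X\cup\{\infty\}$ be the one-point compactification, and consider the compact space $P=(X^*\setminus U)^k$. For each $z\in P$ there is $g\in\Gamma_0$ with
$$\|g-\mathrm{id}\|_M<1/m,\qquad z_1,\dots,z_k\notin g(X_m). \tag{2}$$
Indeed, by Lemma 4 we may send points chosen outside $M\cup X_m$ to the distinct entries of $z$ other than $\infty$.

For fixed $g$, condition (2) is open in $z\in P$, because $g(X_m)$ is compact. Hence finitely many maps $g$ suffice for all $z\in P$. Choose $r(\tau,k)$ such that $g(X_m)\subset X_{r(\tau,k)}$ for each of these maps. Then choose the $R_k>1$ strictly increasing to infinity, with
$$R_k\ge\max_{j\le k}r(\tau_j,k).$$

Let $D$ be as in the statement, and let $L,K,\varepsilon$ be given. The open set $X\setminus(D\setminus L)$ contains an $\mathcal O$-convex neighbourhood of $L$. So there is a test $\tau_j=(M,U,m)$ with
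$$L\subset M,\qquad U\cap(D\setminus L)=\emptyset,\qquad K\subset X_m,\qquad 1/m<\varepsilon .$$
Choose $k\ge j$ with $n(R_k,D)\le k$. List the points of $(D\setminus L)\cap X_{R_k}$, padded with $\infty$, as an element $z\in P$. One of the finitely many maps chosen for $(\tau_j,k)$ satisfies (2). The set $g(X_m)$ omits the listed points and lies in $X_{R_k}$. It therefore omits all of $D\setminus L$. ∎

**Lemma 6.** If $D$ is escaping, the map $g$ in (1) can be chosen to fix $D\cap L$ pointwise.

*Proof.* Take an $\mathcal O$-convex neighbourhood $L'$ of $L$ with $D\cap L'=D\cap L$, and a compact neighbourhood $K'$ of $K$. Choose $g_\nu\in\Gamma$ tending to the identity on $L'$, with $g_\nu(K')\cap(D\setminus L)=\emptyset$. By (S3) and Lemma 1 there are $c_\nu\to\mathrm{id}$ in $\Gamma_0$ with $c_\nu(x)=g_\nu^{-1}(x)$ for $x\in D\cap L$. Take $g=g_\nu c_\nu$ with $\nu$ large. ∎

**Proposition 7.** Every bijection $f:D\to D'$ between escaping sets extends to an element of $\Gamma$.

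*Proof.* Let $\Phi\in\Gamma$ and let $L$ be $\mathcal O$-convex. Call $(\Phi,L)$ *matched* if, for all $x\in D$,
$$x\in L\ \text{ or }\ f(x)\in\Phi(L)\quad\Longrightarrow\quad\Phi(x)=f(x).$$
This notion is symmetric: $(\Phi,L)$ is matched for $f$ exactly when $(\Phi^{-1},\Phi(L))$ is matched for $f^{-1}$.

*Claim.* Given a matched pair $(\Phi,L)$, a compact set $C$ and $\varepsilon>0$, there is a matched pair $(\Psi,K)$ with
$$K\supset L\cup C,\quad \Psi(K)\supset\Phi(L),\quad \|\Psi-\Phi\|_L<\varepsilon,\quad \|\Psi^{-1}-\Phi^{-1}\|_{\Phi(L)}<\varepsilon .$$

Choose an $\mathcal O$-convex neighbourhood $L'$ of $L$ containing no further points of $D\cup\Phi^{-1}(D')$. Then $(\Phi,L')$ is matched. Fix an $\mathcal O$-convex set $K\supset L'\cup C$. By (S3), it suffices to find $\Psi$ arbitrarily close to $\Phi$ on $L'$ such that $(\Psi,K)$ is matched.

Put $F=D\cap K$. For $x\in F$, either $\Phi(x)=f(x)$ or both points lie outside $\Phi(L')$. By Lemma 4 there is $\Psi_1\in\Gamma$, arbitrarily close to $\Phi$ on $L'$, with $\Psi_1=f$ on $F$. The compact set $\Phi(L')$ misses the closed set $D'\setminus f(F)$, so we may assume that $\Psi_1(L')$ misses it too. Thus $L_1=\Psi_1(L'\cup F)$ is $\mathcal O$-convex and $L_1\cap D'=f(F)$.

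Apply Lemma 6 to $D'$, $L_1$ and the compact set $\Psi_1(K)$. We obtain $g\in\Gamma$, arbitrarily close to the identity on $L_1$ and fixing $f(F)$ pointwise, such that $g(\Psi_1(K))$ misses $D'\setminus f(F)$. Put $\Psi=g\Psi_1$. Then $\Psi=f$ on $F$ and $\Psi(K)\cap D'=f(F)$. This proves the claim.

Start with the matched pair $(\mathrm{id},\emptyset)$. Apply the claim alternately to $f$ and to $f^{-1}$, with $C=X_j$ and $\varepsilon=2^{-j}$ at step $j$. We obtain matched pairs $(\Phi_j,K_j)$. Both $K_j$ and $\Phi_j(K_j)$ increase, and both eventually contain any given compact set.

By the two estimates in the claim, $\Phi_j$ and $\Phi_j^{-1}$ converge locally uniformly on $X$. The limits are mutually inverse holomorphic maps. Hence $\lim\Phi_j$ belongs to the closed group $\Gamma$, and it equals $f$ on $D$. ∎

## 4. Proof of Theorem A

Take the $R_k$ from Proposition 5.

**(c)⇒(g).** This follows from Proposition 5 and the invariance of escaping sets under $\Gamma$.

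**(g)⇒(b).** If $f:D\to D$ is injective, then $f(D)$ is escaping. Apply Proposition 7.

**(b)⇒(a).** Choose an injection $f:D\to D$ with $\rho\circ f\ge\zeta$, and extend it.

**(a)⇒(d)⇒(c).** Write $D=\{x_k\}$ and take $\zeta(x_k)=r_k+1$. The second implication is trivial.

**(g)⇒(f)⇒(c).** A set $A$ that is not relatively compact contains distinct points $a_k$ with $\rho(a_k)>R_k$. The set $\{a_k\}$ is escaping by Proposition 5, and Proposition 7 maps $D$ onto it. For the second implication, apply (f) to such a set $\{a_k\}$.

**(a)⇒(e)⇒(c)** (compare [W3, §3]). Choose $s_k\ge1$ with $\log^+(r/s_k)\le2^{-k-1}h(r)$ for all $r\ge1$. If $\rho(\varphi(x_k))\ge s_k$ for all $k$, then $N(r,\varphi(D))\le h(r)/2$.

For the second implication take $h(r)=1+\theta(r)\log r$, where $\theta$ is positive, continuous and increasing with $\theta(R_k^2)=k/4$. Then
$$n(R_k,\varphi(D))\log R_k\le N(R_k^2,\varphi(D))<1+\tfrac k2\log R_k,$$
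which gives (c).

**Statement 1** follows from Proposition 7, since subsets of escaping sets are escaping.

**Statement 2.** Removing points preserves (g). If $F$ is finite, apply (d) with $r_k=R_{2k}$. Then $n(R_{2k},\varphi(D\cup F))\le k+\#F\le2k$ for large $k$, so $D\cup F$ satisfies (c).

**Statement 3.** Choose $k_1<k_2<\cdots$ such that $k_{j+1}\ge n(R_{k_j},D)$ and each shell $\Sigma_j=\{R_{k_j}<\rho\le R_{k_{j+1}}\}$ meets $D$. Let $D_1$ be the part of $D$ in the odd shells, and let $D_2=D\setminus D_1$. Each $D_i$ is infinite and misses infinitely many shells. If $D_i$ misses $\Sigma_j$, then
$$n(R_{k_{j+1}},D_i)\le n(R_{k_j},D)\le k_{j+1}.$$
So both sets satisfy (c).

**Statement 4.** Finite sets are escaping by Proposition 5, so $D$ is escaping in either case. We verify the convex approximation property, which defines Oka manifolds [F, Chapter 5]. The use of flows with parameters is in the spirit of [KR].

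Let $Q\subset Q'$ be compact convex sets in $\mathbb C^m$ with $0\in Q$, and let $f$ be a holomorphic map from a neighbourhood of $Q$ to $X\setminus D$. It suffices to approximate $f$ on $Q$ by holomorphic maps from neighbourhoods of $Q'$ to $X\setminus D$. Indeed, one then iterates along a convex exhaustion $(Q_j)$ of $\mathbb C^m$. One keeps the sum of all errors after step $j$ below the distance from the current image of $Q_j$ to $D$, so that the limit omits $D$.

Let $L$ be an $\mathcal O$-convex neighbourhood of $f(Q)$, and put $A=D\cap L$. By Lemma 1 there are fields $W_1,\dots,W_l$, each a linear combination of complete admissible fields, that vanish on $A$ and span $TX$ near $f(Q)$. Cartan's Theorem B on a convex neighbourhood of $Q$ gives holomorphic functions $b_{ij}$ with
$$\partial f/\partial z_i=\sum_jb_{ij}\,W_j\circ f.$$
For $z\in Q$, the curve $s\mapsto f(sz)$ is thus the integral curve of $\sum_{i,j}z_ib_{ij}(sz)W_j$ starting at $p=f(0)$.

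Replace the $b_{ij}$ by polynomials close to them on $Q$. The resulting field $V_{s,z}$ vanishes on $A$ for *every* $z\in\mathbb C^m$. For $z\in Q$, its integral curve from $p$ ends close to $f(z)$.

By (S4), $H_z^\nu(p)$ is close to $f(z)$ on $Q$ for large $\nu$. Also $H^\nu_z(a)\to a$ for $a\in A$, uniformly for $z$ near $Q'$. Correct $H_z^\nu$ by the inverses of the maps $c_y$ of Lemma 1. This gives automorphisms $\tilde H_z$, holomorphic in $z$ near $Q'$, that fix $A$ pointwise. The map $F(z)=\tilde H_z(p)$ omits $A$ and approximates $f$ on $Q$, and we may assume $F(Q)\subset L$.

Finally, Lemma 6 gives $g$ close to the identity on $L$ and fixing $A$, such that $g(F(Q'))$ misses $D\setminus L$. Then $g\circ F$ is the required map. ∎

## 5. Proof of Corollary B

Theorem A applies to $G$ by [KK1]. Recall that $G/H$ is affine if $H\cong\mathbb C^*$ or if $G$ is unipotent, and quasi-affine if $H\cong(\mathbb C,+)$.

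*Necessity.* The group $G$ has a one-dimensional algebraic subgroup $H$ with $G/H$ affine. Choose one point over each point of an infinite discrete subset of $G/H$, and apply (f) to the resulting set. This gives (h) with injective projection. If $G$ is not a torus, it contains a subgroup $U\cong(\mathbb C,+)$. Then (f) gives (i), and (i) implies (j).

*Sufficiency.* We follow Winkelmann's shear arguments [W2, W3]. Let $H$ be an algebraic subgroup of positive dimension, and suppose that a right $H$-invariant holomorphic map $F:G\to\mathbb C^N$ is proper on $D$. Choose $\xi\in\operatorname{Lie}H$ with $\exp(\mathbb C\xi)$ unbounded. For every entire function $\tau$, the map
$$x\mapsto x\exp\big(\tau(F(x))\xi\big)$$
is an automorphism. The values of $\tau$ on the discrete set $F(D)$ can be prescribed, and the fibres of $F|_D$ are finite. So $D$ is weakly tame. This proves that (h) is sufficient.

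Now assume (j). Choose a connected one-dimensional algebraic subgroup $H\ne U$ with $G/H$ affine, and a right $H$-invariant regular function $F$ that is nonconstant on $U$. Let $\partial$ be the locally nilpotent derivation generating right multiplication by $U$. Let $k\ge1$ be maximal with $\partial^kF\ne0$, and put $s=\partial^{k-1}F$. Since $D$ is countable, after replacing $F$ by a left translate we may assume that $\partial s$ has no zero on $D$.

Let $\ell_1,\ell_2,\dots$ be the cosets $xU$ that meet $D$. On each $\ell_j$, the function $s$ is an affine coordinate and $F$ is a nonconstant polynomial in $s$. A sufficiently large dilation of $\ell_j$ about a point outside $D$ moves $D\cap\ell_j$ into $\{|F|\ge j\}$.

For $\alpha,\beta\in\mathcal O(M)$ the field $(\alpha s+\beta)\partial$ is affine on every coset, hence complete. The $\ell_j$ form a discrete subset of $M$, so we can choose $\alpha,\beta$ such that the time-one map $\psi$ induces all these dilations. Then $F$ is proper on $\psi(D)$, and $D$ is tame by the first argument. ∎

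## 6. Approximation in measure

In this section we are in case (VDP). Let $\mu$ be the measure that equals Lebesgue measure in charts where $\omega=dz_1\wedge\dots\wedge dz_n$. It is preserved by $\Gamma_0$ and by rotations.

**Lemma 8.** Let $L$ be $\mathcal O$-convex, $K$ compact and $\eta>0$. There is a compact set $C$ disjoint from $L$ such that $L\cup C$ is $\mathcal O$-convex and $\mu(K\setminus(L\cup C))<\eta$.

*Proof.* Enlarge $K$ to an $\mathcal O$-convex set containing $L$. Choose an open set $U\supset L$ with $\mu(U\setminus L)<\eta/2$. By compactness of $K\setminus U$, there are $f_1,\dots,f_m\in\mathcal O(X)$ such that
$$L\subset P:=\{x\in K:\operatorname{Re}f_j(x)\le1\text{ for all }j\}\subset U.$$
For $\delta>0$ let
$$E_\delta=\{x\in K:\operatorname{Re}f_j(x)\notin(1,1+\delta)\text{ for all }j\}.$$
A closed disc minus an open vertical strip is polynomially convex, so $E_\delta$ is $\mathcal O$-convex. The sets $K\setminus E_\delta$ decrease to the empty set as $\delta\downarrow0$. Fix $\delta$ with $\mu(K\setminus E_\delta)<\eta/2$.

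The set $C=E_\delta\setminus P$ is compact. By (S2) applied to $P\sqcup C$, the set $L\cup C$ is $\mathcal O$-convex. It omits from $K$ only $P\setminus L$ and $K\setminus E_\delta$. ∎

The next proposition says that *every* discrete set can be avoided, with a fixed margin, up to a set of small volume.

**Proposition 9.** Let $D$ be discrete, $L$ $\mathcal O$-convex and $K$ compact. There are a compact set $K_1$ disjoint from $D\setminus L$ and maps $g_\nu\in\Gamma_0$ such that
$$\|g_\nu-\mathrm{id}\|_L\to0,\qquad \mu\big(g_\nu(K)\setminus K_1\big)\to0 .$$

*Proof.* Let $L'$ be an $\mathcal O$-convex neighbourhood of $L$ with $D\cap L'=D\cap L$. Let $\mathcal R$ be the group generated by rotations in balls separated from $L'$. Its elements are measure-preserving Borel bijections, each equal to the identity outside a compact set.

*Step 1: there is $T\in\mathcal R$ such that $\overline{T(K)}$ misses $D\setminus L$.*

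We use induction on the number of points of $D\setminus L$ in $K$. Let $p$ be one of them, and choose $q\notin K\cup L'\cup D$. Lemma 3, with $Z=D\setminus\{p\}$, gives $S\in\mathcal R$ that is continuous at $p$, sends $p$ to $q$, and is the identity near $Z$. The compact set $K'=\overline{S^{-1}(K)}$ omits $p$, and $K'\cap Z\subset K\cap Z$. By induction there is a suitable $T'$ for $K'$. Take $T=T'S^{-1}$.

*Step 2: for each $T\in\mathcal R$ there are $g_\nu\in\Gamma_0$ that tend to the identity locally uniformly in $\operatorname{int}L'$ and tend to $T$ in measure on every compact set.*

First let $S$ be a rotation in a ball $B$ separated from $L'$. Apply Lemma 8 to $L'\cup B$, the compact set $X_\nu$ and $\eta=1/\nu$, obtaining $C_\nu$. The ball $B$ is separated from $L'\cup C_\nu$. So Lemma 2 gives $s_\nu\in\Gamma_0$ within $1/\nu$ of $S$ on $L'\cup B\cup C_\nu$. This sequence works for $S$.

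It remains to show that if $h_\nu$ works for $T$, then $s_\nu h_\nu$ works for $ST$. Convergence in $\operatorname{int}L'$ is clear. Let $M$ be compact, and let $M'$ be a compact neighbourhood of $\overline{T(M)}$. Since $h_\nu$ preserves $\mu$, for every $\varepsilon>0$ we have
$$\mu\{x\in M:d(s_\nu h_\nu x,Sh_\nu x)>\varepsilon\}\le\mu\{x\in M:h_\nu x\notin M'\}+\mu\{y\in M':d(s_\nu y,Sy)>\varepsilon\}.$$
Both terms on the right tend to $0$. Moreover, $S$ is continuous at $T(x)$ for almost every $x$, because $\mu(T^{-1}(\partial B))=0$. Passing to almost everywhere convergent subsequences shows that $Sh_\nu\to ST$ in measure on $M$. This proves Step 2.

Now take $T$ from Step 1 and $g_\nu$ from Step 2. Let $K_1$ be a compact neighbourhood of $\overline{T(K)}$ that misses $D\setminus L$. Then
$$\mu(g_\nu(K)\setminus K_1)=\mu\{x\in K:g_\nu(x)\notin K_1\}\to0.\qquad∎$$

In the next two proofs we show that $D$ is escaping. Given $L,K,\varepsilon$, take $K_1$ and $g_\nu$ from Proposition 9, and write
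$$E=D\setminus L,\qquad Z_\nu=g_\nu(K)\setminus K_1 .$$

**Proof of Theorem C.** The hypothesis implies that $D$ is discrete. Let $\omega$ be left-invariant, so that $\mu$ is a left Haar measure, and let $m=\sup_y\#(D\cap yW)$.

Choose a symmetric open neighbourhood $W_0\subset W$ of the identity with two properties. First, $K_1W_0\cap E=\emptyset$. Second, right translations by elements of $W_0$ move the points of a fixed compact neighbourhood of $L$ by less than $\varepsilon/2$.

Call $u\in W_0$ *bad* if $xu\in g_\nu(K)$ for some $x\in E$. In that case $xu\in Z_\nu$. So the set of bad $u$ has measure at most
$$\sum_{x\in E}\mu(xW_0\cap Z_\nu)=\int_{Z_\nu}\#(E\cap yW_0)\,d\mu(y)\le m\,\mu(Z_\nu)\to0 .$$
For large $\nu$, some $u\in W_0$ is not bad, and $g(y)=g_\nu(y)u^{-1}$ satisfies (1). Hence $D$ is tame by Theorem A.

If $D$ is a discrete subgroup, choose $W$ with $W^{-1}W\cap D=\{e\}$. Then $m=1$. ∎

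**Proof of Theorem D(1).** Take $\omega=dz_1\wedge\dots\wedge dz_n$ and $\Gamma=\operatorname{Aut}_\omega(\mathbb C^n)$. After a translation we have $0\notin D$, so $n(r,D)\le c_0r^{2n}$ for all $r>0$.

Choose a compact neighbourhood $W$ of $I$ in $SL_n(\mathbb C)$ so small that each $A\in W$ satisfies $\|A-I\|\le\frac12$ and $A^{-1}(K_1)\cap E=\emptyset$. We also require $A^{-1}$ to be $\varepsilon/2$-close to the identity on a fixed compact neighbourhood of $L$.

Let $\lambda$ be Haar measure on $SL_n(\mathbb C)$. There is $c_1$ such that
$$\lambda\{A\in W:Av\in Y\}\le c_1\mu(Y)$$
for all unit vectors $v$ and Borel sets $Y\subset\mathbb C^n$. Indeed, a right translation by an element of $SU(n)$ reduces this to $v=e_1$ on the compact set $W\cdot SU(n)$, and $A\mapsto Ae_1$ is a submersion.

Apply this with $v=x/|x|$, and note that $|x|/2\le|Ax|\le2|x|$. The set of $A\in W$ for which $A(E)$ meets $Z_\nu$ then has measure at most
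$$c_1\int_{Z_\nu}\ \sum_{x\in E,\ |y|/2\le|x|\le2|y|}|x|^{-2n}\,d\mu(y)\le4^{2n}c_0c_1\,\mu(Z_\nu)\to0 .$$
So for large $\nu$ some $A^{-1}g_\nu\in\Gamma$ satisfies (1). Thus $D$ is escaping. The same applies to $\mathbb N\times\{0\}^{n-1}$, and Proposition 7 completes the proof. ∎

## 7. Sharpness: proof of Theorem D(2)

We may assume $\varepsilon\le1$. Let $\sigma$ be the measure on $\mathbb C^n$ with density $(1+|x|^2)^{\varepsilon/2}$, and let $D$ be a Poisson point process with intensity $\sigma$. Thus $D$ misses a Borel set $Y$ with probability $e^{-\sigma(Y)}$. Almost surely $D$ is infinite and discrete. By Chebyshev's inequality and the Borel–Cantelli lemma at the radii $2^j$, almost surely $n(r,D)=O(r^{2n+\varepsilon})$.

Let $\Delta_r$ be the open polydisc of radius $r$ about $0$, and let $Jf$ denote the complex Jacobian. Let $\mathcal F_k$ be the set of injective holomorphic maps $f:\Delta_2\to\mathbb C^n$ with
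$$|f|\le e^k,\qquad\sigma(f(\Delta_{1/2}))\ge k^{n+2}.$$

**Step 1: almost surely, for all large $k$, the set $D$ meets the image of every map in $\mathcal F_k$.**

In this step $k$ is large and the constants depend only on $n$. For $f\in\mathcal F_k$ put
$$Y_f=f\big(\{w\in\Delta_{1/2}:|Jf(w)|\ge e^{-k}\}\big).$$
The rest of $f(\Delta_{1/2})$ has $\sigma$-measure $O(e^{\varepsilon k-2k})$. Hence $\sigma(Y_f)\ge k^{n+2}/2$.

Suppose that $h\in\mathcal F_k$ and $|h-f|\le e^{-(2n+2)k}$ on $\Delta_1$. We claim that $Y_f\subset h(\Delta_1)$. By Cauchy's estimates, the first and second derivatives of $f$ on $\Delta_1$ are $O(e^k)$. If $w\in\Delta_{1/2}$ and $|Jf(w)|\ge e^{-k}$, the least singular value of $f'(w)$ is therefore at least $ce^{-nk}$. For a small constant $c'>0$, Taylor's formula gives
$$|f(w+v)-f(w)|\ge c''e^{-(2n+1)k}\qquad\text{when }|v|=c'e^{-(n+1)k}.$$
By Rouché's theorem, $h$ takes the value $f(w)$. This proves the claim.

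The Taylor coefficients of $f\in\mathcal F_k$ satisfy $|a_\alpha|\le e^k2^{-|\alpha|}$. To determine $f$ on $\Delta_1$ within $e^{-(2n+2)k}$, it thus suffices to locate $O(k^n)$ coefficients, each in one of $e^{O(k)}$ cells. So $\mathcal F_k$ contains an $e^{-(2n+2)k}$-net, for the supremum norm on $\Delta_1$, with at most $\exp(Ck^{n+1})$ elements.

The probability that $D$ misses $Y_f$ for some $f$ in this net is at most $\exp(Ck^{n+1}-k^{n+2}/2)$. This is summable in $k$, so Step 1 follows from the Borel–Cantelli lemma and the claim. Fix a set $D$ with all these almost sure properties.

**Step 2: the image of every injective holomorphic map $F:\mathbb C^n\to\mathbb C^n$ meets $D$.**

Let $u=\frac12\log(1+|F|^2)$, a nonnegative plurisubharmonic function. Let $T(r)$ be its mean over the sphere $|z|=r$; this is continuous and increasing in $r$. The Poisson formula gives
$$u(z)\le2\Big(\frac R{R-|z|}\Big)^{2n-1}T(R)\qquad(|z|<R). \tag{3}$$
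Since $F$ is unbounded, $T(r)\to\infty$.

There are arbitrarily large $r$ with $T(r+r/T(r))\le2T(r)$; this is Borel's growth lemma. Otherwise, for large $r_0$, the sequence $r_{j+1}=r_j(1+1/T(r_j))$ would satisfy $T(r_j)\ge2^jT(r_0)$. It would then be bounded while $T(r_j)\to\infty$, which is impossible.

Take such an $r\ge1$ with $\tau:=T(r)\ge1$. Put $\delta=r/\tau$ and $k=\lceil(4\tau)^{2n}\rceil$. By (3) with $R=r+\delta$, we have $u\le k$ on $\{|z|\le r+\delta/2\}$.

Since $F$ is injective, $JF$ has no zeros, so $\log|JF|$ is pluriharmonic. The function $v=e^{\varepsilon u}|JF|^2$ is plurisubharmonic, and the mean of $\log v$ on $|z|=r$ is $\varepsilon\tau+\log|JF(0)|^2$. Choose $z_0$ on this sphere with $v(z_0)\ge|JF(0)|^2e^{\varepsilon\tau}$.

Put $b=\delta/(4\sqrt n)$ and $f(w)=F(z_0+bw)$. Then $|f|\le e^k$ on $\Delta_2$. The sub-mean value inequality gives
$$\sigma(f(\Delta_{1/2}))=\int_{z_0+b\Delta_{1/2}}v\,d\mu\ \ge\ (\pi b^2/4)^n\,v(z_0)\ \ge\ c_F\,\tau^{-2n}e^{\varepsilon\tau},$$
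with $c_F>0$ independent of $r$. For large $r$ this exceeds $k^{n+2}$, which grows only polynomially in $\tau$. So $f\in\mathcal F_k$ with $k$ arbitrarily large, and Step 1 shows that $F(\mathbb C^n)$ meets $D$.

**Step 3: $D$ is not tame.**

Let $\Omega\subsetneq\mathbb C^n$ be a Fatou–Bieberbach domain. Its complement is unbounded, by Hartogs' theorem. If $D$ were tame, Theorem A(f) would give an automorphism $\varphi$ with $\varphi(D)\cap\Omega=\emptyset$. Then $\varphi^{-1}(\Omega)\cong\mathbb C^n$ would miss $D$, contradicting Step 2. ∎
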